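\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Spn}{\mathsf{Spn}}
\newcommand{\Yon}{\mathsf{Yon}}
\newcommand{\Sync}{\mathrm{Sync}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\WD}{\mathcal{W}\mathbf{D}\textrm{-}\mathbf{Alg}}
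\newcommand{\RegE}{\mathbf{RegCat}_e}
\newcommand{\Sh}{\widetilde{\mathbf{Int}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\id}{\mathrm{id}}

\title{Inertial Machines and the Method of Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the compositionality theorem of Schultz, Spivak and Vasilakopoulou: inertial, total and deterministic machines form wiring diagram algebras, compatibly with changes of the typing category. Both halves follow from one lemma, whose proof iterates a single pullback square. One clause of the printed theorem is false, since refining the time scale can destroy totality and determinism; we determine exactly the changes of time scale for which it always holds. The conclusions drawn from the theorem for discrete, continuous and synchronous machines are proved as originally stated.
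\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to explain, as directly as possible, why well-behaved open systems stay well-behaved when they are wired together. In the framework of Schultz, Spivak and Vasilakopoulou \cite{SSV}, a \emph{machine} is a span $A\leftarrow S\to B$, which assigns an input and an output to each run of a system. It is \emph{inertial} if a run determines its output slightly into the future. An inertial machine is \emph{total} if every continuation of the input admits a continuation of the run, and \emph{deterministic} if it admits at most one. The main theorem of that work, \cite[Theorem 5.2.12]{SSV}, concerns regular categories equipped with a notion of continuation. It asserts that these classes of machines are closed under all wiring diagrams, including those with feedback, and are preserved by morphisms between such categories.

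Our proof fixes the external input over a whole time interval and lengthens only the run. By inertia, the output during the next short step is already known, and hence so is everything that is fed back during that step. One step of the closed loop is therefore a pullback of one step of the original machine, and finitely many steps exhaust the interval. This is Lemma~\ref{lem:steps}. It gives closure under feedback, and its special case without feedback gives the change of category.

The printed theorem needs one correction. A morphism includes a map $\nu\colon E\to E'$ of time scales, and a machine that is total or deterministic at all times in $E$ may fail to be so at shorter times in $E'$. Here is precisely what we prove.
\begin{enumerate}
\item The inertial, total, deterministic and total-deterministic machines form subalgebras, in the full generality of \cite{SSV} and in fact under a weaker hypothesis (Proposition~\ref{prop:subalgebras}).
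\item Every morphism preserves inertial machines. It preserves the other three classes if $\nu$ takes arbitrarily small nonzero values (Theorem~\ref{thm:main}). For \emph{every} other $\nu$, the printed assertion has a counterexample (Proposition~\ref{prop:sharp}).
\item The four classes of discrete, continuous and synchronous machines form algebras, and the discrete and continuous ones embed in the synchronous ones, with no added hypothesis (Corollaries~\ref{cor:sheaves} and~\ref{cor:embeddings}).
\end{enumerate}
The weaker hypothesis in (1) is what makes the general result applicable to (3): the extension functors of interval sheaves are not regular (Example~\ref{ex:notregular}).

\subsection*{Related work}

The definitions and the statements in question are those of \cite{SSV}, whose wiring diagrams come from \cite{VSL}. The only earlier proof we know is the original one; later work such as \cite{ZSCF} quotes the result. That proof treats inertia by a colimit of algebras, and feedback by two stacks of pullbacks, a cube and a further pasting \cite[Propositions 4.3.1 and 4.3.2]{SSV}. A separate argument passes from short times to long ones \cite[Proposition 4.2.1 and Lemma 5.2.7]{SSV}, and the general case is then obtained by analogy with that of sheaves. Here the auxiliary diagrams and the separate passage to long times are replaced by the one square \eqref{eq:square}, which is checked by a substitution. Its case $a=0$, $e=\delta$ is the square at which the proof of \cite[Proposition 4.3.2]{SSV} arrives, and the identity \eqref{eq:predict} is the abstract form of \cite[Lemma 4.2.5]{SSV}. We use none of these results.

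Solving a delayed equation one interval at a time is the classical \emph{method of steps} \cite{BC}. The same idea underlies the fixed point semantics of delta-causal systems, see e.g.\ \cite{CLLMZ}, and of guarded recursion \cite{BMSS}. The calculation giving \eqref{eq:predict} is dual to a standard one for Kelly's well-pointed endofunctors \cite{Kelly}. Squares whose comparison map is epic are the quasi-pullbacks of the theory of open maps \cite{JM}, and property (P2) below is a fragment of the two-out-of-six property of \cite{DHKS}.

\subsection*{Plan of the paper}

Chapter~\ref{ch:wiring} recalls wiring diagrams and their action on spans. Chapter~\ref{ch:main} defines the four classes of machines and proves the theorem; a reader who knows \cite{SSV} can begin there. Chapter~\ref{ch:sheaves} specializes to interval sheaves, and Appendix~\ref{app} contains the counterexamples.

\section{Wiring diagrams and span algebras}\label{ch:wiring}

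This chapter describes the functor whose subfunctors we seek. Throughout, $x\in X$ denotes a generalized element, i.e.\ a map into $X$ from an arbitrary object, and an object described by equations is the corresponding finite limit. By the Yoneda lemma, pullbacks can be recognized on such elements.

\subsection{Boxes and wiring diagrams}

Let $\cC$ be a finitely complete category. A \emph{box} $X$ consists of finite sets $X^{\mathrm{in}}$ and $X^{\mathrm{out}}$ of ports, labeled by objects of $\cC$. A \emph{wiring diagram} $X_1\to X_2$ consists of label-preserving functions $X_1^{\mathrm{in}}\to X_2^{\mathrm{in}}+X_1^{\mathrm{out}}$ and $X_2^{\mathrm{out}}\to X_1^{\mathrm{out}}$. These form a symmetric monoidal category $\cW_\cC$, with composition by substitution and tensor product by disjoint union.

Taking products of labels turns a box into a pair of objects, its input and output types. A wiring diagram from a box of types $(A,B)$ to one of types $(Y,B')$ becomes a pair of maps
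\[
f\colon Y\times B\to A,\qquad g\colon B\to B'.
\]
The identity becomes $(\pi_1,\id)$, and the composite of $(f,g)$ followed by $(f',g')$ consists of $(z,b)\mapsto f(f'(z,gb),b)$ and $g'g$.

A \emph{$\cW_\cC$-algebra} is a symmetric lax monoidal functor $\cW_\cC\to\Cat$. As in \cite[Remark 2.1.1]{SSV}, the axioms for algebras and their maps hold up to coherent isomorphism. Algebras form a category $\WD$, in which a morphism is a functor $F\colon\cC\to\cC'$ together with a monoidal transformation over the relabeling functor $\cW_F$.

\subsection{Machines}\label{sec:machines}

A \emph{machine} on a box $X$ of types $(A,B)$ is an object $(i,o)\colon S\to A\times B$ of the slice category $\Spn_\cC(X)\coloneqq\cC/(A\times B)$. A wiring diagram $(f,g)$ sends it to the machine with state object and input map
\begin{equation}\label{eq:wired}
T\coloneqq\{(y,s)\in Y\times S\mid is=f(y,os)\},\qquad q(y,s)\coloneqq y,
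\end{equation}
and output map $(y,s)\mapsto gos$. Parallel composition is the product of spans, with unit $1\to1\times1$.

This is an algebra. Indeed, applying a second wiring diagram $(f',g')$ adds a variable $z$ and the equation $y=f'(z,gos)$, and eliminating $y$ gives the action of the composite. Likewise the identity diagram only adds the redundant variable $y=is$, and \eqref{eq:wired} commutes with products. All the comparison isomorphisms commute with the projections to the external input and the component states. These projections are jointly monic, so coherence is automatic.

A functor $F$ preserving finite limits preserves this whole construction. Applying it to spans is thus an algebra map $\Spn_F$, and we obtain a functor $\Spn_{(-)}$ from finitely complete categories to $\WD$. A \emph{subalgebra} of $\Spn_\cC$ is given by full, isomorphism-closed subcategories that contain the unit and are closed under products and wiring. By fullness it inherits all the coherence data.

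\section{Total, deterministic, and inertial machines}\label{ch:main}

We now bring in time. Section~\ref{sec:ext} contains the definitions, Section~\ref{sec:feedback} proves the theorem on objects, and Section~\ref{sec:maps} proves it on morphisms.

\subsection{Extension structures}\label{sec:ext}

Let $\cC$ be a regular category. We use the standard facts that its regular epimorphisms are closed under composition and pullback, and that $w$ is one whenever $wv$ is \cite[Chapter 2]{Borceux}. A functor is \emph{regular} if it preserves finite limits and regular epimorphisms.

For $\xx=\mathrm{in},\mathrm{t},\mathrm{d},\mathrm{td}$, let $\cP_\xx$ be the class of all maps, regular epimorphisms, monomorphisms and isomorphisms, respectively. Each has the following properties.
\begin{itemize}
\item[(P1)] It contains the isomorphisms and is closed under composition and pullback, hence under products of maps.
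\item[(P2)] If it contains $vu$ and $wv$, then it contains $wvu$.
\end{itemize}
For (P2), note that $w$ lies in the class in the case of regular epimorphisms, and $u$ does in the case of monomorphisms. In the case of isomorphisms, $v$ has a left and a right inverse, so $u$, $v$ and $w$ are all invertible.

\begin{definition}
A \emph{Euclidean poset} is a poset $E\neq\{0\}$ with a monotone commutative monoid structure $(+,0)$, such that $0$ is least and, for all $e$ and all $\delta\neq0$, one can write $e=r+N\delta$ with $N\in\NN$ and $r\leq\delta$.\footnote{The condition $E\neq\{0\}$ is tacit in \cite{SSV}; without it not even the unit machine is inertial.}
\end{definition}

Such a poset is linearly ordered, since $N=0$ gives $e\leq\delta$ and $N\geq1$ gives $\delta\leq e$.

\begin{definition}\label{def:ext}
An \emph{extension structure} on $\cC$ is a Euclidean poset $E$ with a strong monoidal functor $e\mapsto\Ext_e$ from $E^{\mathrm{op}}$ to the endofunctors of $\cC$ that preserve finite limits. We write $\lambda_e\colon\Ext_e\Rightarrow\id$ for the transformation induced by $0\leq e$. A map $p\colon S\to A$ then has \emph{comparison maps}
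\[
h_e(p)\coloneqq(\Ext_ep,\lambda_e)\colon\Ext_eS\longrightarrow\Ext_eA\times_AS.
\]
We require that $\Ext_a h_e(p)$ be a regular epimorphism whenever $h_e(p)$ is.
\end{definition}

In \cite{SSV} each $\Ext_a$ must preserve \emph{all} regular epimorphisms; we call such extension structures \emph{regular}. Since $\Ext_a$ preserves monomorphisms and isomorphisms, Definition~\ref{def:ext} gives, for all four values of $\xx$,
\begin{equation}\label{eq:shift}
h_e(p)\in\cP_\xx\quad\Longrightarrow\quad\Ext_ah_e(p)\in\cP_\xx.
\end{equation}

\begin{notation}
We abbreviate $\Ext_aS$ to $S_a$, and on elements we write $p$ for $\Ext_ap$. For $a\leq b$, the natural map $S_b\to S_a$ is written $s\mapsto s|_a$. The monoidal structure identifies $S_0$ with $S$ and $\Ext_a(S_\delta)$ with $S_{a+\delta}$, naturally in $a$ and $\delta$. Under this identification $\Ext_a(\lambda_\delta)$ is restriction to $a$, and the component of $\lambda_a$ at $S_\delta$ is restriction to $\delta$. In particular,
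\begin{equation}\label{eq:wellpointed}
\Ext_\delta\,\lambda_\delta=\lambda_\delta\,\Ext_\delta\colon\Ext_\delta\Ext_\delta\Longrightarrow\Ext_\delta.
\end{equation}
\end{notation}

\begin{definition}
A map $o\colon S\to B$ is \emph{$\delta$-inertial} if $o=\lambda_\delta\circ\bar o$ for some $\bar o\colon S\to B_\delta$. A machine $(i,o)$ is an \emph{$\xx$-machine} if $o$ is $\delta$-inertial for some $\delta\neq0$, and $h_e(i)\in\cP_\xx$ for all $e\in E$. For $\xx=\mathrm{in},\mathrm{t},\mathrm{d},\mathrm{td}$, these are the \emph{inertial}, \emph{total}, \emph{deterministic} and \emph{total-deterministic} machines. They form full subcategories $\Spn^\xx_\cC(X)\subseteq\Spn_\cC(X)$.
\end{definition}

Note that $h_0(i)$ is always invertible, and that a $\delta$-inertial map is $\delta'$-inertial for every $\delta'\leq\delta$, by restricting $\bar o$.

\subsection{Closure under feedback}\label{sec:feedback}

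All the work is done by the following lemma.

\begin{lemma}\label{lem:steps}
Let $(i,o)\colon S\to A\times B$ and $f\colon Y\times B\to A$ be maps, let $q\colon T\to Y$ be as in \eqref{eq:wired}, and let $0\neq\delta\leq e$. If $o$ is $\delta$-inertial and $h_\delta(i)\in\cP_\xx$, then $h_e(q)\in\cP_\xx$.
\end{lemma}

\begin{proof}
Write $o=\lambda_\delta\circ\bar o$. By \eqref{eq:wellpointed} and naturality, $\Ext_\delta o=\lambda_\delta\circ\Ext_\delta\bar o=\bar o\circ\lambda_\delta$. Applying $\Ext_a$, we get
\begin{equation}\label{eq:predict}
os'=\bar o(s'|_a)\qquad\text{for }s'\in S_{a+\delta}.
\end{equation}
For $a\leq e$, consider the inputs up to time $e$ together with a run up to time $a$:
\[
Z(a)\coloneqq\{(y,s)\in Y_e\times S_a\mid is=f(y|_a,os)\}.
\]
Restricting $s$ gives maps $Z(b)\to Z(a)$ for $a\leq b\leq e$. We have $Z(0)=Y_e\times_YT$, and $Z(e)=T_e$ because $\Ext_e$ preserves finite limits. The map $Z(e)\to Z(0)$ is $h_e(q)$.

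For $a+\delta\leq e$, we claim that the square
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
Z(a+\delta)\ar[r,"\pi_2"]\ar[d] & S_{a+\delta}\ar[d,"{\Ext_ah_\delta(i)}"]\\
Z(a)\ar[r,"k"'] & A_{a+\delta}\times_{A_a}S_a
\end{tikzcd}
\qquad k(y,s)\coloneqq\big(f(y|_{a+\delta},\bar os),\,s\big)
\end{equation}
is a pullback. The map $k$ is well defined since $f(y|_{a+\delta},\bar os)|_a=f(y|_a,os)=is$, and the right-hand map is $s'\mapsto(is',s'|_a)$. So an element of their pullback consists of $(y,s)\in Z(a)$ and $s'\in S_{a+\delta}$ with
\[
s=s'|_a\qquad\text{and}\qquad is'=f\big(y|_{a+\delta},\bar o(s'|_a)\big).
\]
The first equation determines $s$. By \eqref{eq:predict}, the second says exactly that $(y,s')\in Z(a+\delta)$, which already implies $(y,s)\in Z(a)$. This proves the claim.

By \eqref{eq:shift} and (P1), each step $Z(a+\delta)\to Z(a)$ therefore lies in $\cP_\xx$. Write $e=r+N\delta$ with $r\leq\delta$, and factor $h_e(q)$ as
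\[
Z(e)\xrightarrow{\ u\ }Z(\delta)\xrightarrow{\ v\ }Z(r)\xrightarrow{\ w\ }Z(0).
\]
Here $vu$ is a composite of $N$ steps and $wv$ is one step, so (P2) gives $h_e(q)\in\cP_\xx$.
\end{proof}

\begin{proposition}\label{prop:subalgebras}
For every extension structure and every $\xx\in\{\mathrm{in},\mathrm{t},\mathrm{d},\mathrm{td}\}$, the $\xx$-machines form a subalgebra $\Spn^\xx_\cC$ of $\Spn_\cC$.
\end{proposition}

\begin{proof}
Apply a wiring diagram $(f,g)$ to an $\xx$-machine with $o=\lambda_\delta\circ\bar o$ and $\delta\neq0$. The new output is $\delta$-inertial, by means of $(y,s)\mapsto g\bar os$. For $e\neq0$, Lemma~\ref{lem:steps} with step $\min(\delta,e)$ gives $h_e(q)\in\cP_\xx$.

Each $\Ext_e$ preserves finite products. Hence the unit is an $\xx$-machine, the product of a $\delta$-inertial and a $\delta'$-inertial map is $\min(\delta,\delta')$-inertial, and $h_e(i\times i')\cong h_e(i)\times h_e(i')$. Closure under products now follows from (P1).
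\end{proof}

\subsection{Maps between machines}\label{sec:maps}

It remains to vary the category and the time scale.

\begin{definition}\label{def:morphism}
A \emph{morphism} $(F,\nu)\colon(\cC,E,\Ext)\to(\cC',E',\Ext')$ consists of a regular functor $F\colon\cC\to\cC'$ and a monotone monoid homomorphism $\nu\colon E\to E'$ sending nonzero elements to nonzero elements, such that there are natural isomorphisms $\theta_e\colon F\Ext_e\cong\Ext'_{\nu(e)}F$ with $\lambda'_{\nu(e)}\circ\theta_e=F\lambda_e$.\footnote{Compatibility with $\lambda$ is not spelled out in \cite[Definition 5.2.11]{SSV}, but it has to be read into it; see Example~\ref{ex:lambda}.} We denote the resulting category by $\RegE$. The map $\nu$ is \emph{coinitial} if for every nonzero $e\in E'$ there is a nonzero $\delta\in E$ with $\nu(\delta)\leq e$.
\end{definition}

The category considered in \cite{SSV} is the full subcategory of regular extension structures. Surjective maps $\nu$ are coinitial, and coinitial maps are closed under composition.

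\begin{theorem}\label{thm:main}
The algebras $\Spn^{\mathrm{in}}_\cC$ form a subfunctor of $\Spn_{(-)}\colon\RegE\to\WD$. The algebras $\Spn^{\mathrm{t}}_\cC$, $\Spn^{\mathrm{d}}_\cC$ and $\Spn^{\mathrm{td}}_\cC$ form subfunctors on the subcategory consisting of all objects and those morphisms $(F,\nu)$ for which $\nu$ is coinitial.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:subalgebras}, we need only show that $F$ sends an $\xx$-machine $(i,o)\colon S\to A\times B$ to an $\xx$-machine. If $o=\lambda_\delta\circ\bar o$, then
\begin{equation}\label{eq:Finertial}
Fo=\lambda'_{\nu(\delta)}\circ\theta_\delta\circ F\bar o,
\end{equation}
which settles inertia. Now suppose that $\nu$ is coinitial. Given a nonzero $e\in E'$, choose $\delta\neq0$ with $\nu(\delta)\leq e$. As $F$ preserves pullbacks, $\theta_\delta$ identifies $h'_{\nu(\delta)}(Fi)$ with $Fh_\delta(i)$, and this lies in $\cP_\xx$ because $F$ is regular. Apply Lemma~\ref{lem:steps} in $\cC'$ to $(Fi,!)\colon FS\to FA\times1$ and the projection $f\colon FA\times1\to FA$. A map to $1$ is inertial for every step, and here $q\cong Fi$, so $h'_e(Fi)\in\cP_\xx$.
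\end{proof}

\begin{remark}
For arbitrary $\nu$, the same proof gives $h'_e(Fi)\in\cP_\xx$ whenever $e$ is at least some nonzero value of $\nu$. For $\xx\neq\mathrm{t}$, the arguments of this chapter use only finite limits, so they apply to finitely complete categories and functors preserving finite limits.
\end{remark}

\section{Machines in interval sheaves}\label{ch:sheaves}

In this chapter we recover the statements of \cite{SSV} about discrete, continuous and synchronous machines. We first check Definition~\ref{def:ext} in the three cases, and then compare them.

\subsection{The three time frames}

Let $E$ be $\NN$ or $\RR_{\geq0}$. An \emph{interval sheaf} $X$ has sets $X(\ell)$ of sections for $\ell\in E$, and functorial restrictions $x\mapsto x|_{[t,t']}\in X(t'-t)$ for $t\leq t'\leq\ell$ in $E$. Whenever $x\in X(\ell)$ and $x'\in X(\ell')$ satisfy $x|_{[\ell,\ell]}=x'|_{[0,0]}$, they must glue to a unique section $x*x'\in X(\ell+\ell')$. Interval sheaves form toposes $\Sh_N$ and $\Sh$, with limits computed pointwise.

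Put $\Ext_eX(\ell)\coloneqq X(\ell+e)$, where restriction to $[t,t']$ is given by restriction in $X$ to $[t,t'+e]$. This is a sheaf, since sections that agree on an overlap glue uniquely. For $a\leq b$, the map $\Ext_bX\to\Ext_aX$ restricts to an initial segment. These functors preserve limits and are strictly monoidal in $e$.

The sheaf $\Sync\in\Sh$ has $\Sync(\ell)=\RR/\ZZ$, and restriction to $[t,t']$ adds $t$. The functors $\Ext_e$ lift to the topos $\Sh/\Sync$ by sending $\sigma\colon X\to\Sync$ to $\sigma\circ\lambda_e$. The lifts preserve pullbacks, and they preserve the terminal object because $\lambda_e$ is invertible at $\Sync$. Machines in $\Sh_N$, $\Sh$ and $\Sh/\Sync$ are called \emph{discrete}, \emph{continuous} and \emph{synchronous}.

\begin{lemma}\label{lem:pointwise}
In each of these toposes, $h_e(p)$ is a regular epimorphism if and only if all its components are surjective. Consequently, all three carry extension structures.
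\end{lemma}

\begin{proof}
Epimorphisms in a topos are regular, and pullbacks and epimorphisms in the slice are those of the underlying sheaves. So it suffices to treat epimorphisms in $\Sh_N$ and $\Sh$. A componentwise surjection is epic. Conversely, let $p\colon S\to A$ and suppose that $h_e(p)$ is epic. Its component at $0$ is surjective, because $X\mapsto X(0)$ has a right adjoint, which sends a set $V$ to the sheaf of all functions $[0,\ell]\cap E\to V$. Given $x\in A(\ell+e)$ and $s\in S(\ell)$ over $x|_{[0,\ell]}$, we can therefore find $s'\in S(e)$ over $x|_{[\ell,\ell+e]}$ that starts at $s|_{[\ell,\ell]}$. Then $s*s'$ maps to $(x,s)$. Finally, every component of $\Ext_ah_e(p)$ is a component of $h_e(p)$.
\end{proof}

Proposition~\ref{prop:subalgebras} now gives \cite[Propositions 4.3.2, 4.4.3 and 4.4.5]{SSV} at once.

\begin{corollary}\label{cor:sheaves}
For each $\xx$, the discrete, the continuous and the synchronous $\xx$-machines form wiring diagram algebras.\qed
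\end{corollary}

\subsection{Synchronization}

The two comparison functors of \cite[\S3.3]{SSV} are
\begin{align*}
\Delta&\colon\Sh\to\Sh/\Sync,& \Delta X&\coloneqq X\times\Sync,\\
\Sigma&\colon\Sh_N\to\Sh/\Sync,& \Sigma X(\ell)&\coloneqq\bigsqcup_{r\in[0,1)}X(\lceil r+\ell\rceil).
\end{align*}
A section $(r,x)$ of $\Sigma X$ lies over the phase $r\in\RR/\ZZ$. Its restriction to $[t,t']$ is the fractional part of $r+t$ together with $x|_{[\lfloor r+t\rfloor,\lceil r+t'\rceil]}$. Compatible sections come from sections of $X$ that agree on an overlap of length $0$ or $1$, so $\Sigma X$ is a sheaf. Both functors preserve finite limits, since at each length and phase they simply evaluate $X$. The following is \cite[Corollary 5.2.13]{SSV}.

\begin{corollary}\label{cor:embeddings}
For each $\xx$, the maps $\Spn_\Delta$ and $\Spn_\Sigma$ restrict to embeddings of the algebras of continuous and of discrete $\xx$-machines into the algebra of synchronous $\xx$-machines.
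\end{corollary}

\begin{proof}
The pullback functor $\Delta$ is regular, and the isomorphisms $\lambda_e\colon\Ext_e\Sync\cong\Sync$ make $(\Delta,\id)$ a morphism. So Theorem~\ref{thm:main} applies to it.

For $n\in\NN$, the equality $\lceil r+\ell+n\rceil=\lceil r+\ell\rceil+n$ gives $\Sigma\Ext_n=\Ext_n\Sigma$, compatibly with $\lambda$. Thus $\Sigma$ preserves inertia by \eqref{eq:Finertial}. For any real $e\geq0$, the component of $h_e(\Sigma i)$ at length $\ell$ and phase $r$ is the component of $h_{m'-m}(i)$ at length $m$, where $m=\lceil r+\ell\rceil$ and $m'=\lceil r+\ell+e\rceil$. Whether a comparison map lies in $\cP_\xx$ can be tested on components, using Lemma~\ref{lem:pointwise} when $\xx=\mathrm{t}$. Hence $\Sigma$ preserves $\xx$-machines.

For either functor, a sheaf or sheaf map can be read off from its image by looking at the sections of phase $0$ and their restrictions. So the components of both algebra maps are faithful and injective on objects.
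\end{proof}

\appendix
\section{The role of the hypotheses}\label{app}

This appendix accounts for the places where our formulation differs from that of \cite{SSV}. Nothing above depends on it.

\subsection{Refining the time scale}

The statement of \cite[Theorem 5.2.12]{SSV} does not assume coinitiality. It therefore fails, for instance, for the map $n\mapsto2n$ on $\NN$, and no weaker condition on $\nu$ can replace the one in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:sharp}
Let $\nu\colon E\to E'$ be as in Definition~\ref{def:morphism}, and not coinitial. Then there are a morphism $(\id,\nu)$ between regular extension structures and a total-deterministic machine whose image is neither total nor deterministic.
\end{proposition}

\begin{proof}
Since $E'$ is linearly ordered, there is a $c\neq0$ with $c<\nu(\delta)$ for all $\delta\neq0$. Let $\cC$ be the topos of presheaves on the poset $E'$, and put
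\[
\Ext'_eX(t)\coloneqq X(t+e),\qquad\Ext_\delta\coloneqq\Ext'_{\nu(\delta)}.
\]
Limits and epimorphisms are pointwise, so these are regular extension structures, and $(\id,\nu)$ is a morphism between them. Define
\[
A(0)\coloneqq\{0\},\qquad A(t)\coloneqq\{0,1\}\ \text{ for }0<t\leq c,\qquad A(t)\coloneqq\emptyset\ \text{ for }t>c.
\]
Let all restrictions to strictly smaller times, and all components of $i\colon A\to A$, be constant at $0$. For $\delta\neq0$ we have $\Ext_\delta A=\emptyset$, so $h_\delta(i)$ is invertible. Thus $(i,!)\colon A\to A\times1$ is total-deterministic for $\Ext$. But the component of $h'_c(i)$ at $0$ is a constant map $\{0,1\}\to\{0,1\}$, which is neither surjective nor injective.
\end{proof}

The inclusion $\NN\to\RR_{\geq0}$ is not coinitial. This is why Corollary~\ref{cor:embeddings} checks fractional times directly from the formula for $\Sigma$.

\subsection{Regularity and restriction maps}

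The first example shows why Definition~\ref{def:ext} asks for less than regularity, and the second why morphisms must respect $\lambda$.

\begin{example}\label{ex:notregular}
Contrary to \cite[Example 5.2.9]{SSV}, the extension functors of interval sheaves do not preserve all epimorphisms. Let $\Yon_n$ be the representable sheaf whose sections are the subintervals of $[0,n]$. In either $\Sh_N$ or $\Sh$, the cover $[0,2]=[0,1]\cup[1,2]$ gives an epimorphism $\Yon_1+\Yon_1\to\Yon_2$. The functor $\Ext_2$ sends its domain to the empty sheaf and its codomain to a nonempty one.
\end{example}

\begin{example}\label{ex:lambda}
On abelian groups, take $E=\NN$ and let every $\Ext_n$ be the identity functor. Letting restriction from $b$ to $a$ be the identity gives one regular extension structure, and letting it be multiplication by $2^{b-a}$ gives another. The identity functor commutes with every $\Ext_n$. Yet the machine $(\id,\id)\colon\ZZ\to\ZZ\times\ZZ$ is total-deterministic for the first structure and is not even inertial for the second.
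\end{example}

\end{document}
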